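\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{H}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{A short analysis of Projected Langevin Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bubeck, Eldan and Lehec proved that projected Langevin Monte Carlo (LMC) approximates a log-concave distribution on a convex body, in total variation, after polynomially many steps. We give a short proof of their theorem that stays in discrete time and uses no stochastic calculus. It rests on an entropy inequality for the stationary chain, observed just before the projection. The proof needs no smoothness of the potential and gives a better bound: for the uniform distribution in dimension $n$, the number of steps is $\tilde O(n^2)$ instead of $\tilde O(n^7)$.
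\end{abstract}

\section{Introduction}
Fix a convex body $K\subset\R^n$ with $0\in K$, and suppose that $K$ lies between two Euclidean balls, of radii $r$ and $R$. Write $\cP_K(y)$ for the point of $K$ closest to $y$. Given a differentiable convex function $f:K\to\R$ with $|\nabla f|\leq L$, the goal is to sample from
\[
\mu(dx)=\frac1Z\,e^{-f(x)}\,\mathbf 1_K(x)\,dx,\qquad Z=\int_K e^{-f(x)}\,dx .
\]
Projected LMC with step size $\eta>0$ starts at $X_0=0$ and iterates
\begin{equation}\label{eq:LMC}
X_{k+1}=\cP_K\Big(X_k-\frac\eta2\nabla f(X_k)+\sqrt\eta\,\xi_k\Big),
\end{equation}
where the $\xi_k$ are independent standard Gaussian vectors.

We measure the error by $\TV(\alpha,\alpha')=\sup_B|\alpha(B)-\alpha'(B)|$. Inside a distance or a divergence, a random vector stands for its law. The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide constants and logarithmic factors. We prove the following.

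\begin{theorem}\label{th:main}
Let $r=1$ and $\eps\in(0,1)$. Then $\TV(X_N,\mu)\leq\eps$ whenever
\begin{equation}\label{eq:range}
\frac{9R^2\log_2(4/\eps)}{N}\;\leq\;\eta\;\leq\;\frac{\eps^4}{256\,(n+2RL)^2\,(1+\log N)} .
\end{equation}
In particular, a step size $\eta=\tilde\Theta(R^2/N)$ works as soon as
\[
N=\tilde\Omega\Big(\frac{R^2n^2}{\eps^4}\Big)\ \text{ if $\mu$ is uniform,}\qquad
N=\tilde\Omega\Big(\frac{R^2(n+RL)^2}{\eps^4}\Big)\ \text{ in general.}
\]
\end{theorem}

For the second assertion, take $\eta$ at the left end of \eqref{eq:range} (or larger by a polylogarithmic factor), and note that $L=0$ is allowed when $\mu$ is uniform.

Theorem 1 of \citet{BEL} assumes in addition that $\nabla f$ is $\beta$-Lipschitz. It reaches the same conclusion, with $\eta=\tilde\Theta(R^2/N)$, for $N=\tilde\Omega(R^6n^7/\eps^8)$ in the uniform case and $N=\tilde\Omega(R^6\max(n,RL,R\beta)^{12}/\eps^{12})$ in general. Since $R\geq1$, both cases are contained in Theorem~\ref{th:main}.

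\subsection{Context and related works}
The proof of \citet{BEL} follows the strategy of \citet{Dal17} for $K=\R^n$, which is to compare the chain with a diffusion. On a convex body this diffusion is reflected at the boundary. The comparison then involves the Skorokhod problem, a bound on the local time, a reflection coupling, Girsanov's formula, and a separate argument to pass from Wasserstein distance to total variation. \citet{Leh23} simplified the discretization estimate and removed the smoothness assumption, and \citet{Lam21} treated non-convex potentials. Both work with the reflected diffusion and obtain Wasserstein bounds. The recent preprint \citet{NC26}, on non-convex domains, has Wasserstein guarantees with a step size that is also of order $\eps^4/n^2$ up to logarithms. We have not compared its methods with ours, and our concern is the proof rather than priority for the exponents.

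The closest work in method is that of \citet{DMM19}. They split a Langevin step into its gradient, Gaussian and proximal parts, and follow the squared Wasserstein distance to the target through each part, as one does in convex optimization. We borrow this scheme. Their proximal term has to be Lipschitz, which rules out a constraint. \citet{SR20} allow infinite values, but under a Sobolev condition that excludes the uniform distribution, and they bound a duality gap or a Wasserstein distance. The iterates before the proximal step, which are central below, appear in their work and in that of \citet{RDLP25}. Our comparison measure is a variant of the penalized measure that \citet{BDMP17} use as the target of a different algorithm.

Convergence of \eqref{eq:LMC} to \emph{its own} stationary measure is well understood. \citet{AT23} determined the mixing time for smooth convex potentials, using the shifted divergences of \citet{FMTT18}, and \citet{BFG25} extended the upper bound to Lipschitz potentials. These results do not say how far the stationary measure is from $\mu$.

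\subsection{Contribution and paper organization}
Our contribution is a direct bound on that distance. Suppose that $f=0$, let $X$ be stationary, and let $Y=X+\sqrt\eta\,\xi$ be the next point before it is projected. The Gaussian step increases the squared Wasserstein distance to $\mu$ by at most $\eta\,(h(Y)-\log|K|)$, where $h$ is the entropy. The projection decreases it by at least $\E\,d(Y)^2$, where $d$ is the distance to $K$. At stationarity the net change is zero, so
\[
\E\,d(Y)^2/\eta-h(Y)\leq-\log|K| .
\]
Up to an additive constant, the left-hand side is the relative entropy of $Y$ with respect to the density proportional to $e^{-d^2/\eta}$. That density is uniform on $K$ and gives mass $O(n\sqrt\eta)$ to the complement, so Pinsker's inequality finishes the job.

Two ingredients are known, and we include short proofs of both. Inequality \eqref{eq:evi} below is the evolution variational inequality for the heat flow \citep{AGS08,DMM19}. We derive it in a few lines from Talagrand's inequality, so no gradient flow theory is needed. Lemma~\ref{lem:mixing} is the relative entropy case of a bound of \citet{BFG25}, proved here by an induction in the style of \citet{AC23}. No result of \citet{BEL} is used.

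Section~\ref{sec:constant} treats the uniform distribution. It covers the Gaussian step and the projection (Subsection~\ref{sec:step}), the mixing time (Subsection~\ref{sec:mixing}), the passage from entropy to total variation (Subsection~\ref{sec:tv}), and the conclusion (Subsection~\ref{sec:proof1}). Section~\ref{sec:general} adds the gradient step.

\section{The constant potential case}\label{sec:constant}
The reader may take $f=0$ and $L=0$ throughout this section. We keep $f$ and $L$ in Subsections~\ref{sec:step}--\ref{sec:tv}, whose proofs are valid in general, so that Section~\ref{sec:general} can use them unchanged.

From now on we assume $r=1$ and \eqref{eq:range}, and we set $a=(n+2RL)\sqrt\eta$. Since $R\geq1$, the upper bound in \eqref{eq:range} gives
\begin{equation}\label{eq:small}
a\leq\eps^2/16,\qquad \eta\leq1,\qquad \eta L^2\leq a^2,\qquad \eta L^2(1+\log N)\leq1/2 .
\end{equation}
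Let $d(y)=|y-\cP_K(y)|$, and let $W_2^2(A,V)$ be the infimum of $\E|A-V|^2$ over all couplings. We write $\KL(\cdot\mid\cdot)$ for relative entropy and $h(Y)=-\int p\log p$ for the entropy of a vector with density $p$. Besides Pinsker's inequality $\TV^2\leq\KL/2$ and the fact that conditioning does not increase $h$, we use four standard facts.
\begin{itemize}
\item[(a)] The map $\cP_K$ is $1$-Lipschitz, and $|\cP_K(y)-v|^2\leq|y-v|^2-d(y)^2$ for $y\in\R^n$ and $v\in K$.
\item[(b)] If $\gamma=\cN(y,s\Id)$, then $W_2^2(\rho,\gamma)\leq2s\,\KL(\rho\mid\gamma)$ for every probability measure $\rho$ \citep{Tal96}.
\item[(c)] $W_2^2$ is convex under mixtures \citep[Theorem 4.8]{Vil09}:
\[
\textstyle W_2^2\big(\int\rho_y\,\alpha(dy),\int\gamma_y\,\alpha(dy)\big)\leq\int W_2^2(\rho_y,\gamma_y)\,\alpha(dy).
\]
\item[(d)] By data processing and the chain rule for relative entropy,
\[
\textstyle \KL\big(\int\rho_w\,\alpha(dw)\,\big|\int\rho'_w\,\alpha'(dw)\big)\leq\KL(\alpha\mid\alpha')+\sup_w\KL(\rho_w\mid\rho'_w).
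\]
\end{itemize}

\subsection{The Gaussian step and the projection}\label{sec:step}

\begin{lemma}\label{lem:step}
Let $A$ be a bounded random vector and $Y=A+\sqrt\eta\,\xi$, where $\xi$ is an independent standard Gaussian vector. Then
\[
W_2^2(\cP_K(Y),\mu)\leq W_2^2(A,\mu)+\eta\,\big(h(Y)-h(\mu)\big)-\E\,d(Y)^2 .
\]
\end{lemma}

\begin{proof}
Take any coupling of $A$ with $V\sim\mu$. We add the noise in two halves: let $M=A+g$ and $Y=M+g'$, where $g,g'\sim\cN(0,\frac\eta2\Id)$ are independent of each other and of $(A,V)$. The vectors $(M,V)$ and $Y$ have bounded densities and finite second moments, so the entropies below are finite.

Let $\rho_y$ be the law of $V$ given $M=y$, and let $\gamma_y=\cN(y,\frac\eta2\Id)$. Averaged over the law of $M$, these measures give $\mu$ and the law of $Y$ respectively. By (c) and (b),
\begin{align*}
W_2^2(Y,\mu)\leq\eta\,\E\,\KL(\rho_M\mid\gamma_M)
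&=\E|V-M|^2+\eta\Big(\frac n2\log(\pi\eta)-h(V\mid M)\Big)\\
&=\E|V-A|^2+\eta\,\big(h(g)-h(V\mid M)\big),
\end{align*}
where we used $\E|V-M|^2=\E|V-A|^2+\frac{n\eta}2$ and $h(g)=\frac n2\log(\pi\eta)+\frac n2$. Since conditioning does not increase entropy,
\[
h(g)=h(M\mid A,V)\leq h(M\mid V)=h(V\mid M)+h(M)-h(V),
\]
and $h(M)=h(Y\mid g')\leq h(Y)$. Thus $h(g)-h(V\mid M)\leq h(Y)-h(\mu)$. Taking the infimum over couplings gives
\begin{equation}\label{eq:evi}
W_2^2(Y,\mu)\leq W_2^2(A,\mu)+\eta\,\big(h(Y)-h(\mu)\big).
\end{equation}
Finally, (a) applied to any coupling of $Y$ with $\mu$ shows that $W_2^2(\cP_K(Y),\mu)\leq W_2^2(Y,\mu)-\E\,d(Y)^2$.
\end{proof}

\subsection{A mixing time estimate for the chain}\label{sec:mixing}
Let $Q$ be the transition kernel of \eqref{eq:LMC} and let $G(x)=x-\frac\eta2\nabla f(x)$. All we need to know about $G$ here is that
\begin{equation}\label{eq:G}
|G(x)-G(x')|^2\leq|x-x'|^2+\eta^2L^2,\qquad x,x'\in K .
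\end{equation}
For constant $f$ the map $G$ is the identity and this is trivial. The general case is checked in Subsection~\ref{sec:gradient}.

\begin{lemma}\label{lem:mixing}
For all $x,x'\in K$ and $m\geq1$,
\[
\KL(\delta_xQ^m\mid\delta_{x'}Q^m)\leq\frac{|x-x'|^2}{2m\eta}+\frac{\eta L^2}2\sum_{j=1}^m\frac1j .
\]
\end{lemma}

\begin{proof}
We argue by induction on $m$, using the first Gaussian step to close a fraction $1/m$ of the gap $u=G(x')-G(x)$. For $w\in\R^n$ set
\[
z(w)=\cP_K\big(G(x)+w\big),\qquad z'(w)=\cP_K\big(G(x)+(1-\tfrac1m)u+w\big).
\]
Then $z(w)$ has law $\delta_xQ$ when $w\sim\cN(0,\eta\Id)$, and $z'(w)$ has law $\delta_{x'}Q$ when $w\sim\cN(u/m,\eta\Id)$. So (d) gives
\[
\KL(\delta_xQ^m\mid\delta_{x'}Q^m)\leq\frac{|u|^2}{2m^2\eta}+\sup_w\,\KL\big(\delta_{z(w)}Q^{m-1}\mid\delta_{z'(w)}Q^{m-1}\big).
\]
By (a), $|z(w)-z'(w)|\leq\frac{m-1}m|u|$. Hence the supremum is at most
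\[
\frac{(m-1)|u|^2}{2m^2\eta}+\frac{\eta L^2}2\sum_{j=1}^{m-1}\frac1j :
\]
for $m=1$ because $z=z'$, and for $m\geq2$ by the induction hypothesis. The two terms in $|u|^2$ add up to $|u|^2/(2m\eta)$, and \eqref{eq:G} completes the induction.
\end{proof}

\begin{proposition}\label{prop:mixing}
The chain has a stationary measure $\nu$, and $\TV(X_N,\nu)\leq\eps/2$.
\end{proposition}

\begin{proof}
Let $m=\lceil8R^2/\eta\rceil$. Since $\eta\leq1\leq R^2$ we have $m\leq9R^2/\eta$, so \eqref{eq:range} gives $N\geq m\log_2(4/\eps)\geq m$. The diameter of $K$ is at most $2R$, so by \eqref{eq:small} each of the two terms in Lemma~\ref{lem:mixing} is at most $1/4$. By Pinsker's inequality, $\TV(\delta_xQ^m,\delta_{x'}Q^m)\leq1/2$ for all $x,x'\in K$.

It follows that $Q^m$ contracts total variation by a factor $1/2$ on the complete metric space of probability measures on $K$. Let $\nu$ be its unique fixed point. As $\nu Q$ is also a fixed point, $\nu Q=\nu$. Moreover $\TV(X_N,\nu)\leq2^{-\lfloor N/m\rfloor}\leq\eps/2$.
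\end{proof}

\subsection{From entropy to total variation}\label{sec:tv}
Extend the potential to all of $\R^n$ by
\[
U(y)=f(\cP_K(y))+\frac{d(y)^2}\eta ,
\]
and put $Z_\eta=\int_{\R^n}e^{-U(y)}\,dy$. The next lemma says that the extension adds little mass.

\begin{lemma}\label{lem:mass}
We have $Z_\eta\leq(1+2a)Z$.
\end{lemma}

\begin{proof}
Let $c$ be the center of a unit ball contained in $K$, and let $t\geq0$. If $d(y)\leq t$, write $y=p+tu$ with $p=\cP_K(y)$ and $|u|\leq1$. The point
\[
x=\frac{y+tc}{1+t}=\frac{p+t(c+u)}{1+t}
\]
lies in $K$ by convexity, and $|x-p|\leq2Rt$. Thus $f(p)\geq f(x)-2RLt$, and the change of variables $y\mapsto x$ yields
\[
\int_{\{d\leq t\}}e^{-f(\cP_K(y))}\,dy\leq(1+t)^ne^{2RLt}Z\leq e^{(n+2RL)t}Z .
\]
Now write $e^{-d^2/\eta}=\int_0^\infty2se^{-s^2}\,\mathbf 1\{d\leq s\sqrt\eta\}\,ds$. Fubini's theorem and an integration by parts give
\[
\frac{Z_\eta}Z\leq\int_0^\infty2s\,e^{-s^2+as}\,ds=1+a\int_0^\infty e^{-s^2+as}\,ds\leq1+a\sqrt\pi\,e^{a^2/4}.
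\]
Since $a\leq1/16$, this is at most $1+2a$.
\end{proof}

\begin{proposition}\label{prop:tv}
Let $Y$ be as in Lemma~\ref{lem:step}, and suppose that
\begin{equation}\label{eq:key}
\E\,U(Y)-h(Y)\leq-\log Z+\frac{\eta L^2}4 .
\end{equation}
Then $\TV(\cP_K(Y),\mu)\leq\eps/2$.
\end{proposition}

\begin{proof}
Let $\mu_\eta$ have density $e^{-U}/Z_\eta$. By \eqref{eq:key}, Lemma~\ref{lem:mass} and \eqref{eq:small},
\[
\KL(Y\mid\mu_\eta)=\E\,U(Y)-h(Y)+\log Z_\eta\leq\log\frac{Z_\eta}Z+\frac{\eta L^2}4\leq3a .
\]
Since $U=f$ on $K$, the measure $\mu$ is $\mu_\eta$ conditioned on $K$. Hence $\TV(\mu_\eta,\mu)=1-Z/Z_\eta\leq2a$. The map $\cP_K$ leaves $\mu$ unchanged, so Pinsker's inequality and $a\leq\eps^2/16$ give
\[
\TV(\cP_K(Y),\mu)\leq\TV(Y,\mu)\leq\sqrt{3a/2}+2a\leq2\sqrt a\leq\eps/2 .\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{sec:proof1}
Let $f=0$ and $L=0$, so that $U=d^2/\eta$ and $h(\mu)=\log Z$. Take $X\sim\nu$ and apply Lemma~\ref{lem:step} with $A=X$. By stationarity $\cP_K(Y)\sim\nu$, so the two Wasserstein terms cancel. What remains, after division by $\eta$, is \eqref{eq:key}. Proposition~\ref{prop:tv} gives $\TV(\nu,\mu)\leq\eps/2$, and with Proposition~\ref{prop:mixing} we get $\TV(X_N,\mu)\leq\eps$. \qed

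\section{The general case}\label{sec:general}
It remains to account for the map $G(x)=x-\frac\eta2\nabla f(x)$.

\subsection{The gradient step}\label{sec:gradient}
Let $x,v\in K$. Convexity gives $\langle\nabla f(x),x-v\rangle\geq f(x)-f(v)$, so expanding the square yields
\begin{equation}\label{eq:descent}
|G(x)-v|^2\leq|x-v|^2-\eta\,\big(f(x)-f(v)\big)+\frac{\eta^2L^2}4 .
\end{equation}
Convexity also gives $\langle\nabla f(x)-\nabla f(v),x-v\rangle\geq0$, and therefore
\[
|G(x)-G(v)|^2\leq|x-v|^2+\frac{\eta^2}4\,|\nabla f(x)-\nabla f(v)|^2\leq|x-v|^2+\eta^2L^2 .
\]
This is \eqref{eq:G}, so Proposition~\ref{prop:mixing} applies.

\subsection{Proof of Theorem \ref{th:main}}
Take $X\sim\nu$ and $Y=G(X)+\sqrt\eta\,\xi$, so that $\cP_K(Y)\sim\nu$. Applying \eqref{eq:descent} to any coupling of $X$ with $\mu$ gives
\[
W_2^2(G(X),\mu)\leq W_2^2(\nu,\mu)-\eta\Big(\int f\,d\nu-\int f\,d\mu\Big)+\frac{\eta^2L^2}4 ,
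\]
while Lemma~\ref{lem:step} with $A=G(X)$ gives
\[
W_2^2(\nu,\mu)\leq W_2^2(G(X),\mu)+\eta\,\big(h(Y)-h(\mu)\big)-\E\,d(Y)^2 .
\]
When we add these inequalities, the Wasserstein terms cancel. Divide by $\eta$ and use $\int f\,d\nu=\E f(\cP_K(Y))$ to obtain
\[
\E\,U(Y)-h(Y)\leq\int f\,d\mu-h(\mu)+\frac{\eta L^2}4=-\log Z+\frac{\eta L^2}4 .
\]
This is \eqref{eq:key}. By Propositions~\ref{prop:mixing} and~\ref{prop:tv},
\[
\TV(X_N,\mu)\leq\TV(X_N,\nu)+\TV(\nu,\mu)\leq\eps .
\]
This proves the theorem. \qed

\medskip
The proof did not use the value of $X_0$, and it used $\nabla f(x)$ only as a subgradient of norm at most $L$. Theorem~\ref{th:main} therefore holds from any starting point in $K$, and for non-differentiable $f$ with any measurable choice of such subgradients.

\end{document}
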